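\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\tr}{\operatorname{Tr}}

\begin{document}

\title[Area-angular momentum-charge inequalities in five dimensions]{Area-angular momentum-charge inequalities for black holes, lenses, and rings with positive cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp inequalities between the area, angular momenta, electric charge, and dipole charge of a bi-axisymmetric stable apparent horizon in five-dimensional minimal supergravity with positive cosmological constant. All horizon topologies are covered, and the charges are unrestricted. Equality holds exactly for quotients of extreme Chong-Cveti\v{c}-L\"u-Pope-de Sitter horizons and, in the ring case, for extreme $\mathrm{BTZ}\times S^2$ horizons. As a consequence we classify the bi-axisymmetric degenerate horizons of this theory. The proof uses geodesic convexity of an area functional for maps into $G_{2(2)}/SO(4)$.
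\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

A stable horizon of given area can support only a limited amount of rotation and charge, and a positive cosmological constant $\Lambda$ tightens the limit. In four spacetime dimensions, Gabach Clement, Reiris, and Simon \cite{GRS} found the sharp bound for uncharged axisymmetric horizons. Bryden and Khuri \cite{BK} then proved
\begin{equation}\label{BKineq}
\J^2+\frac{Q^4}{4}\leq\frac{A^2}{64\pi^2}\left[\left(1-\frac{\Lambda A}{4\pi}\right)\left(1-\frac{\Lambda A}{12\pi}\right)-\frac{2\Lambda Q^2}{3}\right],
\end{equation}
with equality only for extreme Kerr-Newman-de Sitter horizons.

In five dimensions there are two angular momenta, the horizon may be a sphere, a lens space, or a ring $S^1\times S^2$, and a ring may carry a dipole charge. Hollands \cite{Hol} treated the vacuum case, with bounds that do not involve $\Lambda$. The closest earlier work is that of Alaee, Khuri, and Kunduri \cite{AKK1} on minimal supergravity. For $\Lambda>0$ they state sharp inequalities on $S^3$ when $|\J_1|=|\J_2|$ and $Q=0$, and when $\J_1=\J_2=0$. They remark that their argument applies to general parameters on $S^3$, without formulating the inequality, and they leave the other topologies open. Our aim is to extend \eqref{BKineq} to five dimensions for every topology and all values of the charges.

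An initial data set $(M,g,k,E,B)$ consists of an oriented Riemannian 4-manifold, a symmetric 2-tensor $k$, a vector field $E$, and a closed 2-form $B$. Our Maxwell field is $1/\sqrt3$ times that of \cite{AKK1,CCLP}, so that the source-free Gauss law reads $d\star E+B\wedge B=0$. The matter densities are
\begin{equation}
16\pi\mu=R+(\tr_gk)^2-|k|^2-2\Lambda,\qquad 8\pi J=\operatorname{div}_g(k-(\tr_gk)g).
\end{equation}
With $|B|^2=\sum_{i<j}B_{ij}^2$, the charged dominant energy condition is
\begin{equation}\label{dec}
\mu_{EM}\geq|J_{EM}|,\qquad \mu_{EM}=\mu-\tfrac{3}{32\pi}(|E|^2+|B|^2),\quad J_{EM}=J-\tfrac{3}{16\pi}B(\cdot,E).
\end{equation}

Let $S\subset M$ be a closed connected hypersurface with metric $\gamma$, area $A$, and unit normal $n$, which orients $S$. It is an apparent horizon if its null second fundamental form $II$ is trace free. It is stable if $L\varphi\geq0$ for some $\varphi>0$, where \cite{AMS}
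\begin{equation}\label{L}
\begin{gathered}
L\varphi=-\Delta_\gamma\varphi+2\langle X,\nabla\varphi\rangle+(W+\operatorname{div}_\gamma X-|X|^2)\varphi,\\
X=k(n,\cdot),\qquad W=\tfrac12R_\gamma-8\pi(\mu+J(n))-\Lambda-\tfrac12|II|^2.
\end{gathered}
\end{equation}
We call $S$ bi-axisymmetric if $U(1)^2$ acts effectively on it, preserving $\gamma$, the function $E_n=E(n)$, the pullback $B_S$ of $B$, and the part $X^\parallel$ of $X$ tangent to the orbits. The quadruple $(\gamma,X^\parallel,E_n,B_S)$ is the \emph{horizon data}. If $\Lambda>0$ and \eqref{dec} holds, a stable horizon admits positive scalar curvature \cite{GS}. A bi-axisymmetric one is therefore $S^3$, a lens space, or $S^1\times S^2$, and the action has exactly two circles of points with nontrivial isotropy, called the axes \cite{HY}.

Suppose first that $\pi_1(S)$ has finite order $p$. Let $\eta_1,\eta_2$ be $2\pi$-periodic generators of the two isotropy circles. Choose their signs so that $(N,\eta_1,\eta_2)$ is positively oriented, where $N$ is normal to the orbits and points toward the axis of $\eta_1$. Write $B_S=d\mathcal A$ with $\mathcal A$ invariant, and put $\psi_i=\mathcal A(\eta_i)$. The charge and angular momenta are
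\begin{equation}\label{charges}
\begin{gathered}
Q=\frac1{4\pi^2}\int_S\left(E_n\,dA+\mathcal A\wedge B_S\right),\\
\J_i=\frac1{8\pi}\int_S\left[X(\eta_i)\,dA+\tfrac32\psi_i\left(E_n\,dA+\tfrac23\mathcal A\wedge B_S\right)\right].
\end{gathered}
\end{equation}
The inequality involves the scale invariant ratios
\begin{equation}
j_i=\frac{8\pi\J_i}{A},\qquad \kappa=\frac{pQ}{r^2},\qquad\text{where }2\pi^2r^3=pA.
\end{equation}
To state it, for $(a,b,t)\in\R^2\times[-1,1]$ set
\begin{equation}\label{param}
\begin{gathered}
h=\frac{1-t^2}{2+a^2+b^2},\qquad q=t-ab,\qquad \sigma=1+a^2+b^2+abt,\\
\Xi_a=1+ha^2,\qquad n_a=a(1+a^2+t^2-h\sigma)+tb.
\end{gathered}
\end{equation}
Define $\Xi_b,n_b$ by interchanging $a$ and $b$, and let
\begin{equation}\label{P}
P(a,b,t)=\left(\frac{n_a}{\sigma\Xi_a},\ \frac{n_b}{\sigma\Xi_b},\ \frac{q}{(\sigma^2\Xi_a\Xi_b)^{1/3}}\right).
\end{equation}

Suppose next that $S=S^1\times S^2$. Let $\eta_1,\eta_2$ be a basis of $2\pi$-periodic generators with $\eta_1$ vanishing on both axes. Let $\vartheta$ be a closed invariant 1-form with $\vartheta(\eta_1)=0$ and $\vartheta(\eta_2)=1$. Choose $\psi_i$ with $d\psi_i=-\iota_{\eta_i}B_S$, such that $\psi_1$ takes opposite values on the two axes. With $c_1=2$ and $c_2=1$, the dipole charge, electric charge, and angular momenta are
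\begin{equation}\label{ringcharges}
\begin{gathered}
\D=\frac1{8\pi^2}\int_SB_S\wedge\vartheta,\qquad Q=\frac1{4\pi^2}\int_S\left(E_n\,dA+2\psi_2B_S\wedge\vartheta\right),\\
\J_i=\frac1{8\pi}\int_S\left[X(\eta_i)\,dA+\tfrac32\psi_i\left(E_n\,dA+c_i\psi_2B_S\wedge\vartheta\right)\right].
\end{gathered}
\end{equation}
As usual for rings \cite{HOT}, $Q$ and $\J_i$ depend on the choice of $\eta_2$ and on the additive constant in $\psi_2$. The combination
\begin{equation}
\I=\J_1^2+\frac{3\pi^2}{16}Q^2\D^2-2\pi\D^3\J_2
\end{equation}
does not. We can now state the result.

\begin{theorem}\label{thm1}
Let $(M,g,k,E,B)$ be an initial data set with $\Lambda>0$, and let $S$ be a bi-axisymmetric stable apparent horizon on which \eqref{dec} holds.

\emph{(a)} If $S$ is a sphere or a lens space, then $|j_1j_2+\kappa^3|<1$ and there is $(a,b,t)\in\R^2\times(-1,1)$ with $P(a,b,t)=(j_1,j_2,\kappa)$. For any such triple
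\begin{equation}\label{mainS}
\Lambda r^2\leq 6h\left(\frac{\sigma}{\Xi_a\Xi_b}\right)^{2/3},
\end{equation}
and the right-hand side depends only on $(j_1,j_2,\kappa)$. Equality holds if and only if the horizon data, lifted to $S^3$, are those of an extreme Chong-Cveti\v{c}-L\"u-Pope (CCLP) horizon with cosmological constant $\Lambda$.

\emph{(b)} If $S=S^1\times S^2$, then $\Lambda\D^2\leq\frac13$ and
\begin{equation}\label{mainR}
64\pi^2|\I|\leq A^2\sqrt{u^3(3u-2)},\qquad u=\frac12\left(1+\sqrt{1-\frac{8\Lambda\D^2}{3}}\right).
\end{equation}
Equality holds in \eqref{mainR} if and only if $\D\neq0$ and the horizon data are those of an extreme $\mathrm{BTZ}\times S^2$ horizon with cosmological constant $\Lambda$.
\end{theorem}

The model horizons are written out in the appendices. Part (b) is, to our knowledge, the first sharp inequality for rings in which $\Lambda$ appears. For $\Lambda=0$ and $Q=0$ its formula reduces to the ring inequalities of \cite{AKK1}. Part (a) completes the spherical result of that paper. It gives the inequality for all charges, and shows that a comparison horizon always exists. For example, the triples $(0,0,\kappa)$ and $(2j_1,0,0)$ yield
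\begin{equation}
\Lambda r^2\leq3(1-\kappa^2)\ \text{ if }j_1=j_2=0,\qquad (\Lambda r^2)^3(1+2j_1^2)\leq27\ \text{ if }j_2=\kappa=0.
\end{equation}
The first of these is in \cite{AKK1}. For $\Lambda<0$ the angular momentum of a ring does not bound its area from below at all, as we show in Section \ref{sec3}.

The rigidity statement also classifies degenerate horizons.

\begin{cor}\label{cor}
Consider a smooth $U(1)^2$-invariant near-horizon geometry of five-dimensional minimal supergravity with $\Lambda>0$, whose cross-section is closed, connected, and orientable. Its horizon data are those of a quotient of an extreme CCLP horizon, or of an extreme $\mathrm{BTZ}\times S^2$ horizon with $\D\neq0$.
\end{cor}

Khuri and Woolgar \cite{KW} excluded extreme de Sitter rings under an energy condition which holds in vacuum but which a magnetic field can violate. In the presence of two rotational symmetries, Corollary \ref{cor} identifies all the exceptions in this theory. For $\Lambda=0$ there are continuous families of horizons with the same charges \cite{AKK2,CL}, and no such uniqueness holds.

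The area functional that we use is that of \cite{AKK1}. Its minimization by geodesic convexity follows \cite{BK}, which builds on Schoen and Zhou \cite{SZ}, and comparison with a rescaled extreme horizon goes back to \cite{GRS}. The main additional step is to prove that the explicit models realize every admissible set of boundary values. For spheres this is a degree argument. For rings we find the boundary values appropriate to an axis with magnetic flux, and match them by twisting a product solution. We also replace the usual cut-and-paste argument at the axes by a rescaling with isometries of the target.

Section \ref{sec2} introduces the potentials. Section \ref{sec3} derives the area functional and constructs the comparison data, and Section \ref{sec4} contains the minimization and the proofs of the main results. The properties of the model horizons are verified in the appendices.

\section{Construction of the Potentials}\label{sec2}

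From now on horizon data means any smooth invariant quadruple $(\gamma,X^\parallel,E_n,B_S)$ with $B_S$ closed and $X^\parallel$ tangent to the orbits. We drop the superscript on $X^\parallel$, except in Lemma \ref{stab}. Lens spaces are replaced by their universal cover, which changes neither $r$, $j_i$, $\kappa$, nor stability. Thus $S$ is $S^3$ or $S^1\times S^2$.

A shortest geodesic between the axes is orthogonal to all orbits. Moving it by the action gives $\gamma=d\rho^2+\lambda_{ij}(\rho)d\phi^id\phi^j$ with $\eta_i=\partial_{\phi^i}$. Put $\tau=\det\lambda$ and $C=A/4\pi^2$, and define $x\in[0,1]$ by $C\,dx=\sqrt\tau\,d\rho$, with $dx\wedge d\phi^1\wedge d\phi^2$ positively oriented. Then
\begin{equation}\label{metric}
\gamma=\frac{C^2}{\tau}dx^2+\lambda_{ij}d\phi^id\phi^j,\qquad dA=C\,dx\wedge d\phi^1\wedge d\phi^2.
\end{equation}
On $S^3$, the field $\eta_1$ vanishes at $x=1$ and $\eta_2$ at $x=0$.

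Near an axis on which $\eta_1=0$, measure $\rho$ from the axis and let $y$ be $x$ or $1-x$, whichever vanishes there. Smooth invariant functions are smooth in $\rho^2$, and $\lambda_{11}=\rho^2(1+O(\rho^2))$. Hence $y$ is $\rho^2$ times a smooth positive function, and smooth invariant functions are smooth in $x\in[0,1]$. Moreover $\tau$ has simple zeros at the endpoints, and
\begin{equation}\label{axis}
\lambda_{11}\sqrt{\lambda_{22}}=2Cy+O(y^2),\qquad \lambda_{12}=O(y),\qquad X(\eta_1)=O(y).
\end{equation}

The function $B_S(\eta_1,\eta_2)$ is constant and vanishes on the axes, so $B_S=d\psi_i\wedge d\phi^i$ with $\psi_i=\psi_i(x)$. Following \cite{G2,AKK1}, consider on the space with coordinates $(\lambda_{ij},\psi_i,\chi,\omega_i)$ the 1-forms
\begin{equation}\label{forms}
\Upsilon=d\chi+\psi_1d\psi_2-\psi_2d\psi_1,\qquad V_i=d\omega_i-\psi_i(3d\chi+\psi_1d\psi_2-\psi_2d\psi_1).
\end{equation}
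Along a curve parametrized by $x$, we use the same letters for their values on the velocity, and a prime denotes $d/dx$. The potentials $\chi(x)$ and $\omega_i(x)$ are defined, up to constants, by
\begin{equation}\label{pot}
\Upsilon=CE_n,\qquad V_i=2CX(\eta_i).
\end{equation}
We write $\Psi=(\lambda,\psi,\chi,\omega)$ for the resulting map.

At an axis of $\eta_1$ it is better to use the coordinates
\begin{equation}
\tilde\chi=\chi+\psi_1\psi_2,\qquad\tilde\omega_1=\omega_1+2\psi_1^2\psi_2,\qquad\tilde\omega_2=\omega_2+\psi_1\psi_2^2,
\end{equation}
in which $d\psi_2$ disappears from \eqref{forms}:
\begin{equation}\label{tilde}
\Upsilon=d\tilde\chi-2\psi_2d\psi_1,\quad V_1=d\tilde\omega_1-3\psi_1d\tilde\chi,\quad V_2=d\tilde\omega_2-3\psi_2d\tilde\chi+3\psi_2^2d\psi_1.
\end{equation}
The \emph{axis values} of $\Psi$ at such an axis are the values of $(\psi_1,\tilde\chi,\tilde\omega_1,\tilde\omega_2)$. At an axis of $\eta_2$ they are defined in the same way after interchanging the indices and reversing the signs of $\chi$ and $\omega$. This operation preserves the form of \eqref{forms}.

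The axis values encode the charges. On $S^3$ we have $\psi_1(1)=\psi_2(0)=0$ and $\mathcal A\wedge B_S=-(\psi_1\psi_2'-\psi_2\psi_1')dx\wedge d\phi^1\wedge d\phi^2$, so
\begin{equation}\label{Svalues}
Q=\chi(1)-\chi(0),\qquad \J_i=\frac\pi4\left(\omega_i(1)-\omega_i(0)\right).
\end{equation}
On $S^1\times S^2$, equations \eqref{ringcharges} and \eqref{tilde} give
\begin{equation}\label{Rvalues}
\psi_1(1)=-\psi_1(0)=\D,\qquad Q=\tilde\chi(1)-\tilde\chi(0),\qquad N_i:=\frac4\pi\J_i=\tilde\omega_i(1)-\tilde\omega_i(0).
\end{equation}
Thus two sets of data with the same topology and charges have the same axis values, for a suitable choice of the constants of integration.

Finally, on the ring the substitutions $\psi_2\mapsto\psi_2+c$ and $\eta_2\mapsto\eta_2+s\eta_1$ send $(Q,N_1,N_2)$ respectively to
\begin{equation}\label{flow}
(Q+4c\D,\ N_1,\ N_2+3cQ+6c^2\D),\qquad (Q,\ N_1+4s\D^3,\ N_2+sN_1+2s^2\D^3).
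\end{equation}
Both preserve $16\I/\pi^2=N_1^2+3Q^2\D^2-8\D^3N_2$, as do changes in the signs of the generators.

\section{The Area Functional}\label{sec3}

Horizon data will be called \emph{$\Lambda$-stable} if for every smooth invariant $v$
\begin{equation}\label{stable}
\int_S(|\nabla v|^2+\V v^2)\,dA\geq0,\qquad \V=\tfrac12R_\gamma-|X|^2-\tfrac34(E_n^2+|B_S|^2)-\Lambda.
\end{equation}

\begin{lemma}\label{stab}
Under the hypotheses of Theorem \ref{thm1}, the horizon data are $\Lambda$-stable. Conversely, for any $\Lambda\in\R$, every $\Lambda$-stable set of data is induced on a stable apparent horizon on which \eqref{dec} holds.
\end{lemma}

\begin{proof}
Let $L\varphi\geq0$ and $Y=X-\nabla\log\varphi$, so that $\operatorname{div}_\gamma Y-|Y|^2+W\geq0$. Multiply by $v^2$ and integrate by parts. Since $\nabla v$ is normal to the orbits, completing the square in that direction gives
\[
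\int_S(|\nabla v|^2+Wv^2)\geq\int_S|Y^\parallel|^2v^2\geq\int_S|X^\parallel|^2v^2.
\]
The last step uses that $X^\parallel$ is the orbit average of $Y^\parallel$. Next, $2|B(n,E)|\leq|\iota_nB|^2+|E|^2-E_n^2$, so \eqref{dec} implies $8\pi(\mu+J(n))\geq\frac34(E_n^2+|B_S|^2)$. This proves \eqref{stable}.

For the converse, on $(-\varepsilon,\varepsilon)\times S$ take
\[
g=dz^2+(1+\tfrac13\V z^2)\gamma,\quad k=X^\parallel\otimes dz+dz\otimes X^\parallel,\quad E=E_n\partial_z,\quad B=B_S.
\]
At $z=0$ we have $II=0$ and $\mu_{EM}=|J_{EM}|=0$. There $L$ acts on invariant functions as $-\Delta_\gamma+\V$, so the first eigenfunction of the latter operator satisfies $L\varphi\geq0$.
\end{proof}

The sign of $\Lambda$ is essential. If $\Lambda<0$, take the product of a circle of radius $l$ and a round sphere of radius $r_0$, with $X=|\Lambda|^{1/2}r_0\sin^2\theta\,d\phi^1$ and no Maxwell field. Then $\V>0$, while $A=8\pi^2r_0^2l$ and $8\pi\J_1/A=\frac23|\Lambda|^{1/2}r_0$. Hence $A$ and $\J_1$ take all pairs of positive values.

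We now express \eqref{stable} in terms of $\Psi$. Give the space of potentials the metric
\begin{equation}\label{G}
G=\frac12\tr(\lambda^{-1}d\lambda)^2+\frac{d\tau^2}{2\tau^2}+3\lambda^{ij}d\psi_id\psi_j+\frac{3\Upsilon^2}{\tau}+\frac{\lambda^{ij}V_iV_j}{\tau}.
\end{equation}
This is the symmetric space $G_{2(2)}/SO(4)$ \cite{G2,AKK1}. In particular it is complete, simply connected, and nonpositively curved. The scalar curvature of \eqref{metric} satisfies
\[
C^2R_\gamma=-\tau''+\frac{\tau'^2}{4\tau}-\frac\tau4\tr(\lambda^{-1}\lambda')^2,
\]
and $C^2|B_S|^2=\tau\lambda^{ij}\psi_i'\psi_j'$. Given a positive function $\xi$ on $(0,1)$, put $v^2=\xi/\tau$. Then \eqref{pot} yields
\begin{equation}\label{identity}
4C^2(|\nabla v|^2+\V v^2)=\frac{\xi'^2}{\xi}-2\left(\frac{\xi\tau'}{\tau}\right)'-\xi\left(|\Psi'|^2+\frac{4\Lambda C^2}{\tau}\right).
\end{equation}
The last term is the density of the area functional.

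We call horizon data \emph{$\Lambda$-extreme} if there is a smooth positive invariant function $\Gamma$ with the following two properties, where $\xi=\Gamma\tau$. First, $\Psi$ solves the Euler-Lagrange equations of $\int\xi(|\Psi'|^2+4\Lambda C^2/\tau)dx$, with $\xi$ held fixed. Second,
\begin{equation}\label{zero}
2\xi''-\frac{\xi'^2}{\xi}+\xi|\Psi'|^2+4\Lambda C^2\Gamma=0.
\end{equation}
By \eqref{identity}, equation \eqref{zero} says that $(-\Delta_\gamma+\V)\sqrt\Gamma=0$. Thus extreme data are $\Lambda$-stable, with equality in \eqref{stable} for $v=\sqrt\Gamma$.

\begin{lemma}\label{match}
\emph{(a)} The map $P$ is proper on $\R^2\times[-1,1]$. It sends $\R^2\times(-1,1)$ onto $\Omega=\{|j_1j_2+\kappa^3|<1\}$, and sends $t=\pm1$ into $\partial\Omega$. For $|t|<1$ there are $6h$-extreme data on $S^3$ with $r^3=\sigma/\Xi_a\Xi_b$ and $(j_1,j_2,\kappa)=P(a,b,t)$.

\emph{(b)} Let $A>0$, $\D\neq0$, $Q$, $\J_1$, $\J_2$ be such that $\varrho=64\pi^2|\I|/A^2<1$. Define $u_0\in[\frac23,1)$ by $u_0^3(3u_0-2)=\varrho^2$. There are $\Lambda_0$-extreme data on $S^1\times S^2$ with this area and these charges, where $\Lambda_0\D^2=\frac32u_0(1-u_0)$.
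\end{lemma}

\begin{proof}
The data in (a) are constructed in Appendix \ref{appA}. We have $1\leq\Xi_a,\Xi_b\leq2$, the function $\sigma$ is comparable to $1+a^2+b^2$, and $n_a=a^3+O(|a|+|b|)$. Hence $P$ is proper.

Put $c=1+t^2-h\sigma$. Multiplying out gives
\[
n_an_b+q^3=(c+a^2+b^2)\left(abc+t(a^2+b^2)\right)+tq^2.
\]
The two factors equal $\sigma(1-h)+tq$ and $\sigma(t-hab)-q$. Since $t(t-hab)-(1-h)=-h\sigma$, it follows that
\begin{equation}
j_1j_2+\kappa^3=\frac{t(1-2h)+h^2ab}{\Xi_a\Xi_b}.
\end{equation}
This is $\pm1$ when $t=\pm1$. When $|t|<1$ we have $0<h\leq\frac12$, and the numerator has modulus at most $1-2h+h^2(\frac14+a^2b^2)<\Xi_a\Xi_b$.

The set $\Omega$ is connected, since it contains the paths $(s^3j_1,s^3j_2,s^2\kappa)$, $0\leq s\leq1$. So the Brouwer degree of $P$ is constant on $\Omega$. If $P=0$ then $t=ab$, whence $n_a=a\sigma(1-h)$ and $n_b=b\sigma(1-h)$. Thus $a=b=t=0$. At this point $dP=\operatorname{diag}(\frac12,\frac12,1)$. The degree is therefore one, and $P$ is onto $\Omega$.

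For (b) use the data of Appendix \ref{appB}, whose parameters are $(\D,u_0,l,s,c)$ and the sign of $\nu$. Choose $l$ to match $A$. By \eqref{Rmodelcharges} we may choose $c$ to match $Q$, $s$ to match $\J_1$, and the sign of $\nu$ to match $\I$. Since $\D\neq0$, the value of $\J_2$ then matches as well.
\end{proof}

\section{Minimization and the Proof of Theorem \ref{thm1}}\label{sec4}

Both parts of the main theorem come from the following comparison result.

\begin{theorem}\label{thm2}
Let $\Psi_0$ arise from $\Lambda_0$-extreme data with $\Lambda_0>0$, and put $\xi=\Gamma\tau_0$. Let $\Psi$ arise from $\Lambda$-stable data with the same topology, area, and axis values. If $d=\operatorname{dist}_G(\Psi,\Psi_0)$, then
\begin{equation}\label{gap}
4C^2(\Lambda_0-\Lambda)\int_0^1\frac\xi\tau\,dx\geq\int_0^1\xi\,d'^{\,2}\,dx.
\end{equation}
In particular $\Lambda\leq\Lambda_0$. If $\Lambda=\Lambda_0$, then $\Psi=\Psi_0$.
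\end{theorem}

For $x\in(0,1)$ let $\Psi_s(x)$, $s\in[0,1]$, be the geodesic from $\Psi_0(x)$ to $\Psi(x)$, and let $Z=\partial_s\Psi_s$. Set
\[
\mathcal E_\varepsilon(s)=\int_\varepsilon^{1-\varepsilon}\xi\left(|\Psi_s'|^2+\frac{4\Lambda_0C^2}{\tau_s}\right)dx.
\]
We first show that $\mathcal E_\varepsilon$ is convex, and then that its first variation at $s=0$ tends to zero with $\varepsilon$.

\begin{prop}\label{convex}
With a dot denoting $\partial_s$,
\begin{equation}\label{second}
\ddot{\mathcal E}_\varepsilon\geq\int_\varepsilon^{1-\varepsilon}\xi\left[2|\nabla_xZ|^2+\frac{4\Lambda_0C^2}{\tau_s}\left(\frac{\dot\tau_s^2}{\tau_s^2}+\lambda_s^{ij}\dot\psi_i\dot\psi_j\right)\right]dx.
\end{equation}
\end{prop}

\begin{proof}
Nonpositive curvature gives $\partial_s^2|\Psi_s'|^2\geq2|\nabla_xZ|^2$. For the other term put $f=-\log\tau$ and $\lambda=e^{-f/2}\hat\lambda$. Then
\[
G=\tfrac34df^2+\tfrac12\tr(\hat\lambda^{-1}d\hat\lambda)^2+3e^{f/2}\hat\lambda^{ij}d\psi_id\psi_j+3e^f\Upsilon^2+e^{3f/2}\hat\lambda^{ij}V_iV_j.
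\]
Hence $\nabla f=\frac43\partial_f$ and
\[
\operatorname{Hess}f=\tfrac23\partial_fG=\lambda^{ij}d\psi_id\psi_j+\frac{2\Upsilon^2+\lambda^{ij}V_iV_j}{\tau}.
\]
Now use $\partial_s^2e^f=e^f(\dot f^2+\operatorname{Hess}f(Z,Z))$.
\end{proof}

\begin{lemma}\label{boundary}
At each axis, $y|\Psi_0'|\to1$ and $\xi\langle\Psi_0',Z|_{s=0}\rangle\to0$. If in addition $\tau=\tau_0$ and $\psi=\psi_0$, then $d\to0$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $\eta_1$ vanishes on the axis. By \eqref{tilde}, the translations of $\tilde\chi,\tilde\omega_1,\tilde\omega_2$ and the maps $(\psi_1,\tilde\omega_1)\mapsto(\psi_1+c,\tilde\omega_1+3c\tilde\chi)$ are isometries. We use them to make the common axis values zero. Then for both maps $\lambda_{12},\psi_1,\tilde\chi,\tilde\omega_2$ are $O(y)$. Also $\tilde\omega_1'=V_1+3\psi_1\tilde\chi'=O(y)$, so $\tilde\omega_1=O(y^2)$.

For $c\neq0$ let $T_c$ be the isometry which multiplies $(\lambda_{11},\tilde\omega_1)$ by $c^2$, multiplies $(\lambda_{12},\psi_1,\tilde\chi,\tilde\omega_2)$ by $c$, and fixes $(\lambda_{22},\psi_2)$. The fixed set $F$ of $T_{-1}$ is totally geodesic. With $z=\lambda_{11}\sqrt{\lambda_{22}}$, its metric is
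\[
\frac{dz^2+d\tilde\omega_1^2}{z^2}+\left(\frac{3\,d\lambda_{22}^2}{4\lambda_{22}^2}+\frac{3\,d\psi_2^2}{\lambda_{22}}\right),
\]
a product of two hyperbolic planes.

Take $c=y^{-1/2}$ and let $y\to0$. The estimates above show that $T_c\Psi(y)$ and $T_c\Psi_0(y)$ converge to points $\mathbf p,\mathbf p_0\in F$, and that $dT_c(y\partial_y\Psi_0)$ converges to the unit vector $z\partial_z$ at $\mathbf p_0$. This proves the first claim.

By \eqref{axis} and the equality of areas, both points have $(z,\tilde\omega_1)=(2C,0)$. The geodesic joining them therefore lies in the second factor and is orthogonal to $z\partial_z$. Since $\exp^{-1}$ is continuous, $\langle y\Psi_0',Z|_{s=0}\rangle\to0$. As $\xi=O(y)$, the second claim follows.

Finally, $\tau/y\to2C\sqrt{\lambda_{22}(\mathbf p)}$. So $\tau=\tau_0$ and $\psi=\psi_0$ force $\mathbf p=\mathbf p_0$, and then $d\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
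The function $v=\sqrt{\xi/\tau}$ is smooth and positive on $S$. Integrate \eqref{identity} over $[\varepsilon,1-\varepsilon]$ for each set of data and subtract. The boundary terms differ by a multiple of $\xi(\log(\tau/\tau_0))'$, which tends to zero. Since \eqref{stable} holds for $\Psi$ and is an equality for $\Psi_0$,
\begin{equation}\label{upper}
\lim_{\varepsilon\to0}\left(\mathcal E_\varepsilon(1)-\mathcal E_\varepsilon(0)\right)\leq4C^2(\Lambda_0-\Lambda)\int_0^1\frac\xi\tau\,dx.
\end{equation}
On the other hand $\Psi_0$ is critical, so $\dot{\mathcal E}_\varepsilon(0)=2\xi\langle\Psi_0',Z\rangle\big|_\varepsilon^{1-\varepsilon}$. This tends to zero by Lemma \ref{boundary}. Hence
\begin{equation}\label{lower}
\mathcal E_\varepsilon(1)-\mathcal E_\varepsilon(0)=o(1)+\int_0^1(1-s)\ddot{\mathcal E}_\varepsilon(s)\,ds.
\end{equation}
Since $|Z|=d$, we have $|\nabla_xZ|\geq|d'|$ almost everywhere. Now \eqref{second}, \eqref{upper}, and \eqref{lower} give \eqref{gap}.

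If $\Lambda=\Lambda_0$, the integrand in \eqref{second} vanishes identically. Then $d$ is constant, $\tau=\tau_0$, and $\psi=\psi_0$. By Lemma \ref{boundary}, $d=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{stab} it suffices to treat $\Lambda$-stable data. We use two operations. The rescaling $(\gamma,X,E_n,B_S)\mapsto(c^2\gamma,X,c^{-1}E_n,cB_S)$ replaces $\Lambda$ by $c^{-2}\Lambda$ and preserves $j_i$, $\kappa$, and $\Lambda r^2$. The damping
\begin{equation}\label{damp}
(\gamma,X,E_n,B_S)\mapsto(\gamma,s^3X,s^2E_n,sB_S),\qquad 0<s\leq1,
\end{equation}
preserves $\Lambda$-stability and multiplies $\J_i,Q,\D,\I$ by $s^3,s^2,s,s^6$ respectively.

(a) Suppose first that $(j_1,j_2,\kappa)\in\Omega$. Choose a preimage $(a,b,t)$ by Lemma \ref{match}, and rescale the data to have the area of the corresponding model. The charges then agree, so Theorem \ref{thm2} gives \eqref{mainS}. In the case of equality $\Psi=\Psi_0$, and the data agree with the model by \eqref{metric} and \eqref{pot}. Each model is itself stable, so comparing two models in both orders shows that the bound is independent of the preimage. It follows also that every model attains equality.

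Suppose now that $\delta=|j_1j_2+\kappa^3|\geq1$. Apply \eqref{mainS} to the damped data and let $s\uparrow\delta^{-1/6}$. By properness a subsequence of the preimages converges, and its limit is mapped to $\partial\Omega$. Thus $|t|\to1$ and $h\to0$. This gives $\Lambda r^2\leq0$, a contradiction.

(b) Let $\D\neq0$ and $\varrho=64\pi^2|\I|/A^2$. If $\varrho<1$, Lemma \ref{match} and Theorem \ref{thm2} give
\begin{equation}\label{ringbound}
\Lambda\D^2\leq\tfrac32u_0(1-u_0),\qquad u_0^3(3u_0-2)=\varrho^2,
\end{equation}
with equality exactly for the data of Appendix \ref{appB}. If $\varrho\geq1$, apply \eqref{ringbound} to the damped data and let $s\uparrow\varrho^{-1/6}$. Then $u_0\to1$, contradicting $\Lambda\D^2>0$.

On $[\frac23,1]$ the function $\frac32u(1-u)$ decreases from $\frac13$ to $0$, while $u^3(3u-2)$ increases. Hence \eqref{ringbound} is equivalent to $\Lambda\D^2\leq\frac13$ together with \eqref{mainR}, and the cases of equality correspond.

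If $\D=0$, we must show that $8\pi|\J_1|<A$. Add $\varepsilon\,dx\wedge d\phi^1$ to $B_S$ and $\delta\,x(1-x)d\phi^1$ to $X$. For small $\varepsilon,\delta\neq0$ the new data are $\frac\Lambda2$-stable and have nonzero dipole charge, so they satisfy $64\pi^2|\I|\leq A^2$. Letting $\varepsilon\to0$ gives $|8\pi\J_1+\delta A/6|\leq A$. Since $\delta$ may have either sign, the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The cross-section is not a torus, since it admits positive scalar curvature \cite{KL}. By the symmetry enhancement theorem \cite{KLR} (see also \cite{Col}), the solution has the form
\[
\begin{gathered}
\Gamma\mathbf g_2+\frac{C^2}{\tau}dx^2+\lambda_{ij}(d\phi^i+b^iw\,dv)(d\phi^j+b^jw\,dv),\\
F=d\left[e\,w\,dv+\psi_i(d\phi^i+b^iw\,dv)\right].
\end{gathered}
\]
Here $\mathbf g_2=A_0w^2dv^2+2dv\,dw$, the quantities $A_0,b^i,e$ are constant, and $\Gamma(x)>0$ is smooth.

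Reduction on the torus \cite{G2,AKK1} gives three-dimensional gravity with Lagrangian $R_{\mathbf h}-\frac12|d\Psi|^2-2\Lambda/\tau$. The last term is the cosmological term, which does not affect the dualization defining the potentials. In our case $\mathbf h=\xi\mathbf g_2+C^2dx^2$ with $\xi=\Gamma\tau$, and $\Psi=\Psi(x)$ is the map of Section \ref{sec2}. The equation for $\Psi$ is the Euler-Lagrange equation of Section \ref{sec3}. The Einstein equation along $\mathbf g_2$ reads
\[
\frac{(\sqrt\xi)''}{C^2\sqrt\xi}=-\frac{|\Psi'|^2}{4C^2}-\frac\Lambda\tau,
\]
which is \eqref{zero}. So the horizon data are $\Lambda$-extreme, and in particular $\Lambda$-stable.

For a sphere, a lens space, or a ring with $\D\neq0$, the proof of Theorem \ref{thm1} provides a $\Lambda_0$-extreme model with the same area and charges. Theorem \ref{thm2} applies in both orders. Hence $\Lambda=\Lambda_0$ and the data coincide.

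It remains to exclude a ring with $\D=0$, for which $s=8\pi\J_1/A$ satisfies $|s|<1$. Let $(\gamma_K,X_K)$ be the four-dimensional extreme Kerr horizon of area $4\pi r_0^2$. Its angular momentum is $r_0^2/2$, and $-\Delta+\frac12R_{\gamma_K}-|X_K|^2$ has lowest eigenvalue zero. With $sX_K$ in place of $X_K$, the lowest eigenvalue is $c(s)r_0^{-2}$ for some $c(s)>0$. Take the product with a circle of radius $A/8\pi^2r_0^2$, and set
\[
X=sX_K+\frac{8\pi\J_2}{A}d\phi^2,\qquad E_n=\frac{4\pi^2Q}{A},\qquad\psi=0.
\]
These data have the given area and charges. They are $\Lambda'$-stable with $\Lambda'=c(s)r_0^{-2}-O(1)$ as $r_0\to0$. But Theorem \ref{thm2} requires $\Lambda'\leq\Lambda$, a contradiction.
\end{proof}

The last construction also shows that the strict bound $8\pi|\J_1|<A$ for $\D=0$ cannot be improved.

\appendix

\section{The Extreme CCLP-de Sitter Horizons}\label{appA}

We begin with a criterion for extremality. Regard $\psi$ and $V$ as column vectors and let $\xi=\Gamma\tau$. Varying $\omega,\chi,\psi$, and $\lambda$ in turn gives the Euler-Lagrange equations
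\begin{equation}\label{EL1}
\begin{gathered}
\Gamma\lambda^{-1}V=K=\text{const},\qquad(\Gamma\Upsilon)'=K\cdot\psi',\\
(\xi\lambda^{-1}\psi')'=2\Gamma\Upsilon\,(\psi_2',-\psi_1')^T-\Upsilon K,
\end{gathered}
\end{equation}
\begin{equation}\label{EL2}
(\xi\lambda^{-1}\lambda')'+3\xi\lambda^{-1}\psi'\psi'^T+KV^T+\left[(\xi\tau'/\tau)'+3\Gamma\Upsilon^2+K\cdot V+4\Lambda C^2\Gamma\right]I=0.
\end{equation}
Smooth data satisfying these equations and
\begin{equation}\label{EL3}
\xi'''=-4\Lambda C^2\Gamma'
\end{equation}
are $\Lambda$-extreme. Indeed, the Euler-Lagrange equations imply $(\xi^2|\Psi'|^2)'=4\Lambda C^2\xi^2(1/\tau)'$. So $\xi$ times the left-hand side of \eqref{zero} has derivative $2\xi(\xi'''+4\Lambda C^2\Gamma')=0$. It also tends to zero at an axis, because $y|\Psi'|\to1$ for any smooth data by the proof of Lemma \ref{boundary}.

The system \eqref{EL1}--\eqref{EL3} is unchanged by affine changes of $x$ and constant linear changes of the $\phi^i$, provided that $C$ is adjusted to preserve $C\,dx\wedge d\phi^1\wedge d\phi^2$.

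Now take the CCLP solution \cite{CCLP}, continued to $\Lambda=6h>0$ as in \cite{Dolan}, with a degenerate horizon at radial coordinate $1$. All other degenerate horizons of the family at positive radius are rescalings of these. Put $U_a=1+a^2$ and $U_b=1+b^2$. The conditions for a double root are \eqref{param} with $|t|<1$, and
\[
2m=U_aU_b(1-h)+t^2-a^2b^2.
\]
With $x=\cos^2\theta$ and $\Gamma=U_ax+U_b(1-x)$, let
\[
\varpi=\frac{a(1-x)}{\Xi_a}d\phi^1+\frac{bx}{\Xi_b}d\phi^2,\qquad \varsigma=\frac{b(1-x)}{\Xi_a}d\phi^1+\frac{ax}{\Xi_b}d\phi^2.
\]
Up to orientation conventions, the horizon data \cite{CCLP,Chow} are
\begin{equation}\label{Smodel}
\begin{gathered}
\gamma=\frac{\Gamma\,d\theta^2}{1-h+h\Gamma}+\frac{U_a(1-x)}{\Xi_a}(d\phi^1)^2+\frac{U_bx}{\Xi_b}(d\phi^2)^2+\frac{2q}{\Gamma}\varsigma\varpi+\left(\frac{2m}\Gamma-\frac{q^2}{\Gamma^2}\right)\varpi^2,\\
\mathcal A=\frac q\Gamma\varpi,\qquad E_n=\frac{2q}{\Gamma^2},\qquad X=\frac{\gamma(K,\cdot)}{\Gamma},\\
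\sigma K=\Xi_a\left(a+tb(2+b^2)\right)\eta_1+\Xi_b\left(b+ta(2+a^2)\right)\eta_2.
\end{gathered}
\end{equation}
These tensors are smooth on $S^3$. We check the required identities directly for $a^2\neq b^2$; the remaining case follows by continuity.

Introduce the constant coframe
\[
\begin{gathered}
\alpha=\frac1{a^2-b^2}\left(\frac{aU_a}{\Xi_a}d\phi^1-\frac{bU_b}{\Xi_b}d\phi^2\right),\\
\beta=\frac1{a^2-b^2}\left(-\frac{ta+b}{\Xi_a}d\phi^1+\frac{tb+a}{\Xi_b}d\phi^2\right),
\end{gathered}
\]
for which $d\Gamma\wedge\alpha\wedge\beta=(\sigma/\Xi_a\Xi_b)\,dx\wedge d\phi^1\wedge d\phi^2$. Use $\Gamma$ as the independent variable and $(\alpha,\beta)$ as the basis. Then $C=\frac12$, and \eqref{Smodel} becomes
\[
\lambda=\begin{pmatrix}-h\Gamma-t^2+\frac{2m}\Gamma-\frac{q^2}{\Gamma^2}&t-\frac q\Gamma\\[2pt] t-\frac q\Gamma&\Gamma-1\end{pmatrix},\qquad
V=\begin{pmatrix}-h+\frac{2m-tq}{\Gamma^2}-\frac{q^2}{\Gamma^3}\\[2pt] t-\frac q{\Gamma^2}\end{pmatrix},
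\]
with $K=(1,t)^T$, $\psi'=(-q/\Gamma^2,0)^T$, and $\Upsilon=q/\Gamma^2$. Taking the determinant gives
\[
\xi=(U_a-\Gamma)(\Gamma-U_b)(1-h+h\Gamma),
\]
and \eqref{EL3} follows. Moreover the volume form of $\gamma$ is $\sigma/\Xi_a\Xi_b$ times that of the unit sphere. Since $\gamma$ is round at $a=b=t=0$ and never degenerates, it is positive definite for all parameters, and $r^3=\sigma/\Xi_a\Xi_b$.

Equations \eqref{EL1} follow from
\[
\xi\lambda^{-1}\psi'=\left(\frac q\Gamma-q,\ \frac{tq}\Gamma-\frac{q^2}{\Gamma^2}\right)^T.
\]
The matrix $H=\xi\lambda^{-1}\lambda'$ has entries
\begin{align*}
H_{11}&=-h\Gamma^2+h\Gamma-2m+\frac{2m+2q^2-tq}{\Gamma}-\frac{q^2}{\Gamma^2},\\
H_{12}&=-t\Gamma+2q-\frac q\Gamma,\\
H_{21}&=ht\Gamma-2hq+\frac{t(2m-tq)}\Gamma-\frac{2tq^2}{\Gamma^2}+\frac{q^3}{\Gamma^3},\\
H_{22}&=-h\Gamma^2-t^2\Gamma+2m-\frac{tq+q^2}\Gamma+\frac{q^2}{\Gamma^2}.
\end{align*}
The bracket in \eqref{EL2} equals $2h\Gamma-q^2\Gamma^{-2}+2q^2\Gamma^{-3}$, and each entry of \eqref{EL2} vanishes on substitution. Thus the data are $6h$-extreme.

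To compute the charges we return to $(x,\phi^1,\phi^2)$. Since $\sigma=U_aU_b+abq$,
\[
\psi_1\psi_2'-\psi_2\psi_1'=\frac{abq^2}{\Xi_a\Xi_b\Gamma^2},\qquad \chi'=\frac{qU_aU_b}{\Xi_a\Xi_b\Gamma^2},\qquad Q=\frac q{\Xi_a\Xi_b}.
\]
For $\J_1$ we use that $X(\eta_1)$ vanishes at $\Gamma=U_a$, together with
\[
\begin{gathered}
\int_0^1(\Gamma^{-2}-U_a^{-2})dx=\frac{U_a-U_b}{U_a^2U_b},\qquad \int_0^1\frac{1-x}{\Gamma^3}dx=\frac1{2U_aU_b^2},\\
\int_0^1(\Gamma^{-3}-U_a^{-3})dx=\frac{(U_a-U_b)(U_a+2U_b)}{2U_a^3U_b^2}.
\end{gathered}
\]
Listing the contribution of $V_1$ first and the electromagnetic one second, we obtain
\begin{align*}
\Xi_a^2\Xi_b\int_0^1\omega_1'\,dx&=\frac\sigma{U_b}\left(haU_a+t(ta+b)-\frac{aq^2}{2U_aU_b}\right)+\frac{aq^2(2U_aU_b+\sigma)}{2U_aU_b^2}\\
&=n_a.
\end{align*}
The formula for $\J_2$ follows by symmetry. These values agree with those in \cite{CCLP}, and give $(j_1,j_2,\kappa)=P(a,b,t)$.

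\section{The Extreme Ring Horizons}\label{appB}

Let $\D\neq0$, $u_0\in[\frac23,1)$, $l>0$, and $s,c\in\R$. Define $r_0$, $\Lambda_0$, and, up to sign, $\nu$ by
\begin{equation}\label{Rparam}
r_0^2=\frac{\D^2}{u_0},\qquad 2\Lambda_0r_0^2=3(1-u_0),\qquad 4\nu^2r_0^2=3u_0-2.
\end{equation}
With $\cos\theta=1-2x$, set
\begin{equation}\label{Rmodel}
\begin{gathered}
\gamma=r_0^2\left(d\theta^2+\sin^2\theta\,(d\phi^1+s\,d\phi^2)^2\right)+l^2(d\phi^2)^2,\\
X=\nu l\,d\phi^2,\qquad E_n=0,\qquad\psi_1=\D(2x-1),\qquad\psi_2=s\psi_1+c.
\end{gathered}
\end{equation}
These are the data of a degenerate horizon in the magnetic product solution $AdS_3\times S^2$ (see \cite{BR}). The identification of $AdS_3$ is combined with a rotation of the sphere through $2\pi s$. The $AdS_3$ radius is $1/|\nu|$, and this factor becomes flat at the endpoint $u_0=\frac23$. We refer to all of them as extreme $\mathrm{BTZ}\times S^2$ horizons.

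To verify extremality we may take $s=0$, by a linear change of the $\phi^i$. Let $\Gamma=1$. Then
\[
C=2r_0^2l,\qquad \xi=\tau=\frac{C^2x(1-x)}{r_0^2},\qquad K=\left(0,\frac{2C\nu}{l}\right)^T.
\]
Equations \eqref{EL1} and \eqref{EL3} are immediate. The left-hand side of \eqref{EL2} is diagonal, and its entries are $C^2/r_0^2$ times
\[
-4+3u_0+4\nu^2r_0^2+4\Lambda_0r_0^2,\qquad -2+8\nu^2r_0^2+4\Lambda_0r_0^2.
\]
Both vanish by \eqref{Rparam}, so the data are $\Lambda_0$-extreme.

For general $s$ and $c$, the area is $A=8\pi^2r_0^2l$, and \eqref{ringcharges} gives
\begin{equation}\label{Rmodelcharges}
\begin{gathered}
Q=4c\D,\qquad N_1=4s\D^3,\qquad N_2=2C\nu l+2s^2\D^3+6c^2\D,\\
\frac{64\pi^2\I}{A^2}=-\frac{2\nu\D^3}{r_0^2}=\pm\sqrt{u_0^3(3u_0-2)}.
\end{gathered}
\end{equation}
Both signs occur, according to the sign of $\nu$. Finally, $\Lambda_0\D^2=\frac32u_0(1-u_0)$, as stated in Lemma \ref{match}.

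\end{document}
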